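\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\title[The Duffin--Schaeffer theorem with slow divergence]{\bf The Duffin--Schaeffer theorem with slow divergence: the law of the iterated logarithm and the size of the error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given $\psi:\N\to[0,1/2]$, let $N(Q)$ count the coprime solutions $(a,n)$ of $|nx-a|<\psi(n)$ with $n\le Q$, and suppose that its mean $\Psi=\Psi(Q)$ tends to infinity. Koukoulopoulos, Maynard and Yang showed that $N(Q)=\Psi+O(\Psi^{1/2+\ve})$ for almost all $x$. We prove that $N(Q)$ obeys the exact law of the iterated logarithm, and the central limit theorem, under the \emph{slow divergence} condition
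$$
\sum_{n=2^{2^h}+1}^{2^{2^{h+1}}}\frac{\psi(n)\varphi(n)}{n}\le\frac{c}{(\log h)^\beta}\qquad(h\ge2)
$$
with $\beta>1$. For every $\beta<1$ the law of the iterated logarithm can fail. For arbitrary $\psi$ we refine the error term by means of these block sums. Without slow divergence, we show that the error can be as large as $\Psi^{1/2}(\log\Psi)^{3/2-o(1)}$, and the variance as large as $\Psi\log\log\Psi$.
\end{abstract}

\maketitle

\section{Introduction}

To a function $\psi:\N\to[0,1/2]$ we attach the subsets
$$
\E_n=\bigcup_{\substack{1\le a\le n,\\ \gcd(a,n)=1}}\left(\frac{a-\psi(n)}{n},\frac{a+\psi(n)}{n}\right)
$$
of $\T=\R/\Z$, which we regard as a probability space with the Lebesgue measure $\lambda$. Put
$$
N(Q)=\sum_{n\le Q}\one_{\E_n},\qquad \Psi(Q)=\sum_{n\le Q}\lambda(\E_n)=2\sum_{n\le Q}\frac{\psi(n)\varphi(n)}{n},\qquad R(Q)=N(Q)-\Psi(Q).
$$
Duffin and Schaeffer~\cite{ds} conjectured that $N(Q)\to\infty$ almost everywhere whenever
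\begin{equation}\label{div}
\Psi(Q)\to\infty\qquad\textrm{as }Q\to\infty.
\end{equation}
(For this question the restriction $\psi\le1/2$ is harmless, by~\cite[Theorem 2]{pv}.) With the notation
$$
\Delta_h=\left\{2^{2^h}+1,\dots,2^{2^{h+1}}\right\},\qquad S_h=\sum_{n\in\Delta_h}\frac{\psi(n)\varphi(n)}{n},
$$
Aistleitner~\cite{a1} proved the conjecture under the slow divergence condition $S_h\le c/h$. He asked whether a weaker condition would do, and obtained one in~\cite{a2}. The full conjecture was proved by Koukoulopoulos and Maynard~\cite{km}. Asymptotic formulas for $N(Q)$ followed in~\cite{abh,hvw}, and Koukoulopoulos, Maynard and Yang~\cite[Theorem 1]{kmy} showed that~\eqref{div} implies
\begin{equation}\label{kmy}
R(Q)=O\left(\Psi(Q)^{1/2+\ve}\right)\qquad\textrm{almost everywhere, for every }\ve>0.
\end{equation}
Finer limit theorems were obtained under regularity assumptions on $\psi$; see LeVeque~\cite{lev}, Fuchs~\cite{fuchs} and the survey~\cite{hauke}. Our first result is that slow divergence alone determines the exact size of the error, under a much weaker hypothesis than that of~\cite{a1}.

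\begin{theorem}\label{th1}
Assume~\eqref{div}, and suppose that for some $c>0$ and some $\beta>1$ we have
\begin{equation}\label{slow}
S_h\le\frac{c}{(\log h)^\beta}\qquad\textrm{for all }h\ge2.
\end{equation}
Then for either choice of sign
$$
\limsup_{Q\to\infty}\frac{\pm R(Q)}{\sqrt{2\Psi(Q)\log\log\Psi(Q)}}=1\qquad\textrm{almost everywhere}.
$$
Moreover, $R(Q)/\sqrt{\Psi(Q)}$ converges in distribution to the standard normal law.
\end{theorem}

For arbitrary $\psi$, the factor $\Psi(Q)^\ve$ in~\eqref{kmy} can be replaced by one which, apart from a logarithm, involves only the largest block. Write $S^*(Q)=1+\max\{S_h:2^{2^h}<Q\}$.

\begin{theorem}\label{th2}
Assume~\eqref{div}. Then for every $\ve>0$, almost everywhere,
$$
R(Q)=O\left(\Psi(Q)^{1/2}(\log\Psi(Q))^{1/2+\ve}S^*(Q)^\ve\right).
$$
\end{theorem}

The exponents in both theorems are optimal.

\begin{theorem}\label{th3}
Let $-1\le\beta<1$. There is a function $\psi$ which satisfies~\eqref{slow} and $\log\Psi(2^{2^h})\sim\log h$, and for which
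$$
\limsup_{Q\to\infty}\frac{|R(Q)|}{\Psi(Q)^{1/2}(\log\Psi(Q))^{(1-\beta)/4}}>0\qquad\textrm{almost everywhere}.
$$
\end{theorem}

Thus Theorem~\ref{th1} is false for every $\beta<1$. In the case $\beta=-1$ we have $S^*(Q)\ll\log\Psi(Q)$, so the exponent $1/2$ of the logarithm in Theorem~\ref{th2} cannot be lowered.

One would like to remove the factor $S^*(Q)^\ve$ from Theorem~\ref{th2}. This is impossible: as soon as the $S_h$ are allowed to be unbounded, almost a full further logarithm may be lost.

\begin{theorem}\label{th4}
There is a function $\psi$ satisfying~\eqref{div} such that, for either choice of sign,
$$
\limsup_{Q\to\infty}\frac{\pm R(Q)}{\Psi(Q)^{1/2}(\log\Psi(Q))^{3/2}(\log\log\Psi(Q))^{-1/2}}=\infty\qquad\textrm{almost everywhere}.
$$
In addition, $S_h$ can be kept below any prescribed positive sequence which tends to infinity.
\end{theorem}

By the Menshov--Rademacher inequality, $3/2$ is the largest exponent of the logarithm that pairwise independent events can produce. In terms of the variance, the sets $\E_n$ can even behave worse than such events. The following result shows that the bound $O_\ve(\Psi^{1+\ve})$ of~\cite{kmy} cannot be improved to $O(\Psi)$.

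\begin{theorem}\label{th5}
There are pairs $(\psi,Q)$, with $\psi$ constant on its support and $\Psi(Q)$ arbitrarily large, such that
$$
\int_\T R(Q)^2\,d\lambda\gg\Psi(Q)\log\log\Psi(Q),
$$
where the implied constant is absolute.
\end{theorem}

We do not settle the endpoint $\beta=1$ of Theorem~\ref{th1}, nor whether Theorem~\ref{th3} gives the largest possible error for $-1<\beta<1$. We also do not know whether $R(Q)=O(\Psi^{1/2}(\log\Psi)^{3/2+\ve})$ holds almost everywhere for every $\psi$.

Throughout, $\tau$ is the divisor function, $\mathfrak c_q(n)$ is Ramanujan's sum, $\|\cdot\|$ is the distance to the nearest integer, $e(t)=e^{2\pi it}$ and $\omega=e(1/3)$.

\section{Proofs of Theorems~\ref{th1} and~\ref{th2}}

Besides~\eqref{kmy}, we use the variance estimate of~\cite[Theorem 2 and the remark following it]{kmy}. It is important here that it also holds when the mean is small.

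\begin{lemma}\label{lvar}
Let $0<\ve<1$, let $B\subset\N$ be finite, and put $Y=\sum_{n\in B}\one_{\E_n}$ and $\mu=\ex Y$. Then $\Var Y\le\mu+O_\ve(\mu^{1+\ve})$, uniformly in $\psi$ and $B$.
\end{lemma}

The next lemma collects standard facts; see~\cite[Theorem 2.18 and Corollary 3.1]{hh} and~\cite{stout}.

\begin{lemma}\label{lmart}
Let $(d_j)$ be martingale differences for a filtration $(\G_j)$, and let $M_J=\sum_{j\le J}d_j$. Let $(B_j)$ be a non-decreasing sequence of positive numbers which tends to infinity.
\begin{itemize}
\item[(i)] If $\sum_j\ex d_j^2/B_j<\infty$, then $M_J=o(\sqrt{B_J})$ almost surely.
\item[(ii)] If $|d_j|\le1$ and $\sum_{j\le J}\ex(d_j^2\mid\G_{j-1})\sim B_J$ almost surely, then $M_J/\sqrt{B_J}$ is asymptotically standard normal, and $\limsup\pm M_J/\sqrt{2B_J\log\log B_J}=1$ almost surely.
\end{itemize}
\end{lemma}

We may assume that $\psi(n)=0$ for $n\le4$. For $h\ge-3$, let $\F_h$ be the $\sigma$-field generated by the dyadic intervals of length $2^{-2^{h+3}}$. If $n\in\Delta_h$, then the atoms of $\F_h$ have length at most $n^{-4}$, and those of $\F_{h-4}$ have length at least $n^{-1/2}$. Let $\E_n'$ be the union of the atoms of $\F_h$ which are contained in $\E_n$, and put $X_h=\sum_{n\in\Delta_h}\one_{\E_n'}$. We have
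\begin{equation}\label{round}
\lambda(\E_n\setminus\E_n')\le2n^{-3}.
\end{equation}
Hence replacing all $\E_n$ by $\E_n'$ changes $N(Q)$ by $O(1)$ almost everywhere.

By M\"obius inversion, an interval $I$ contains $\varphi(n)\lambda(I)+O(\tau(n))$ reduced fractions with denominator $n$. So $\lambda(\E_n\cap I)=\lambda(\E_n)\big(\lambda(I)+O(\tau(n)/\varphi(n))\big)$, and therefore
\begin{equation}\label{mix}
\p(\E_n\mid\F_{h-4})=\lambda(\E_n)\left(1+O(n^{-1/4})\right),\qquad n\in\Delta_h.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th1}]
Call a sequence $I_1,I_2,\dots$ of non-empty intervals in $\N$ \emph{separated} if their lengths are bounded and $\min I_{j+1}\ge\max I_j+4$ for all $j$. Suppose first that $\psi$ is supported on the blocks $\Delta_h$ with $h\in\bigcup_jI_j$, for some separated sequence. Put
$$
Y_j=\sum_{h\in I_j}X_h,\qquad\mu_j=2\sum_{h\in I_j}S_h,\qquad B_J=2+\sum_{j\le J}\mu_j,\qquad\G_j=\F_{\max I_j},
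$$
with $\G_0$ trivial, and let $m_j=\ex(Y_j\mid\G_{j-1})$. Since $(S_h)$ is bounded, \eqref{round} and~\eqref{mix} give $\sum_j\ex|m_j-\mu_j|<\infty$. Thus almost surely
\begin{equation}\label{mean}
\sum_j|m_j-\mu_j|<\infty.
\end{equation}

Write $Y_j=Z_j+W_j$ with $Z_j=\min(Y_j,1)$, and fix $\ve\in(1/\beta,1)$. As $\E_n'\subset\E_n$ and $\mu_j\ll1$, Lemma~\ref{lvar} yields
$$
\ex W_j\le\ex W_j^2\le\ex\,Y_j(Y_j-1)\ll\mu_j^{1+\ve}.
$$
We have $\min I_j\ge j$ and $B_j\ll j$, so~\eqref{slow} implies $\mu_j\ll(\log B_j)^{-\beta}$. Hence
$$
\sum_j\frac{\ex W_j^2}{B_j}\ll\sum_j\frac{\mu_j}{B_j(\log B_j)^{\beta\ve}}<\infty.
$$
Let $w_j=\ex(W_j\mid\G_{j-1})$. The series $\sum W_j^2/B_j$ and $\sum w_j/B_j$ converge almost surely. Using Kronecker's lemma and Lemma~\ref{lmart}(i), we find that almost surely
\begin{equation}\label{w}
W_J=o(\sqrt{B_J}),\qquad\sum_{j\le J}w_j=o(B_J),\qquad\sum_{j\le J}(W_j-w_j)=o(\sqrt{B_J}).
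\end{equation}
The variable $Z_j\in\{0,1\}$ has conditional mean $z_j=m_j-w_j$. By~\eqref{mean} and~\eqref{w} we have $z_j\to0$ and $\sum_{j\le J}z_j(1-z_j)\sim B_J$. So Lemma~\ref{lmart}(ii) applies to $d_j=Z_j-z_j$. Moreover,
$$
\sum_{j\le J}(Y_j-\mu_j)=\sum_{j\le J}d_j+o(\sqrt{B_J}).
$$
Stopping the count inside the $J$-th group of blocks changes the left side by at most $1+W_J+\mu_J=o(\sqrt{B_J})$. This proves the theorem in the separated case.

In the general case, fix $\ell\ge2$ and cut the set of indices $h$ into runs of $\ell+1$ consecutive triples. In each run select, among the last $\ell$ triples, one on which the sum of the $S_h$ is smallest. The selected triples form a separated sequence, and so do the intervals which remain after their removal. Accordingly $R=R'+R''$ and $\Psi=\Psi'+\Psi''$, where the selected triples contribute
$$
\Psi''(Q)\le\Psi(Q)/\ell+O_\ell(1).
$$
The theorem holds for $R'$. It also holds for $R''$, unless $\Psi''$ is bounded, in which case $R''=O(1)$ almost everywhere. Hence the two upper limits in the theorem lie between $(1-1/\ell)^{1/2}-\ell^{-1/2}$ and $1+\ell^{-1/2}$. Likewise, the two central limit theorems show that
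$$
\limsup_{Q\to\infty}\p\left(\left|\frac{R(Q)}{\sqrt{\Psi(Q)}}-\frac{R'(Q)}{\sqrt{\Psi'(Q)}}\right|>\ell^{-1/4}\right)\ll\ell^{-1/2}.
$$
Both assertions follow on letting $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $0<\ve<1$, and put $d_h=X_h-\ex(X_h\mid\F_{h-4})$. These are martingale differences along each residue class of $h$ modulo $4$. By Lemma~\ref{lvar} and~\eqref{round},
$$
\ex d_h^2\le\ex(X_h-2S_h)^2\ll S_h(1+S_h)^\ve+\Big(\sum_{n\in\Delta_h}n^{-3/2}\Big)^2.
$$
Let $u_h=\max\Delta_h$, $P_h=2+\Psi(u_h)$ and $B_h=P_h(\log P_h)^{1+\ve}S^*(u_h)^\ve$. Then $\sum_h\ex d_h^2/B_h<\infty$, and Lemma~\ref{lmart}(i) gives $\sum_{h\le H}d_h=o(\sqrt{B_H})$. By~\eqref{round} and~\eqref{mix}, almost surely
$$
\sum_{h\le H}\left|\ex(X_h\mid\F_{h-4})-2S_h\right|\ll1+\sum_{h\le H}S_h2^{-2^{h-2}}\ll S^*(u_H).
$$
Thus $R(u_H)\ll\sqrt{B_H}+S^*(u_H)$.

Now let $Q\in\Delta_H$, so that $S^*(Q)=S^*(u_H)$. If $S^*(Q)\ge\Psi(Q)^{1/4}$, the assertion follows from~\eqref{kmy}. Otherwise $P_H\ll\Psi(Q)$, and it follows from the bound
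$$
|R(Q)|\le\max\big(|R(u_{H-1})|,|R(u_H)|\big)+2S_H,
$$
which holds because $N$ and $\Psi$ are non-decreasing.
\end{proof}

\section{Proof of Theorem~\ref{th3}}

We place a short arithmetic progression in each block, and use the same common difference for many consecutive blocks. For a related use of progressions to produce large fluctuations, see Berkes and Philipp~\cite{bp}.

\begin{proof}[Proof of Theorem~\ref{th3}]
Put $\kappa=(1-\beta)/2\in(0,1]$ and $u_h=2^{2^{h+1}}$. For $s\ge3$ let
$$
K=\lfloor s^\kappa\rfloor,\qquad\delta=\frac{K}{10s},\qquad H_s=\{2^s+2,\dots,2^{s+1}-1\}.
$$
For $h\in H_s$ and $1\le k\le K$ set $q_{h,k}=u_h-ku_{2^s}$. Since $Ku_{2^s}\le2^{2^h}$, we have $u_h/2\le q_{h,k}\le u_h$, and for given $h$ no element of $\Delta_h$ divides two of these numbers. Define
$$
\psi(n)=\delta n/q_{h,k}\qquad\textrm{if $n\in\Delta_h$ and $n\mid q_{h,k}$},
$$
and $\psi(n)=0$ for all other $n$. The sets $\E_n$ which belong to a given $q=q_{h,k}$ are disjoint subsets of $\{x:\|qx\|<\delta\}$. They cover this set except for the part coming from the divisors $n\le\sqrt{u_h}$ of $q$, which has measure at most $\tau(q)\sqrt{u_h}/q\ll u_h^{-1/4}$. These errors are summable over $h$ and $k$. It follows that for large $s$
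$$
S_h\asymp K\delta\asymp s^{-\beta}\quad(h\in H_s),\qquad\Psi(u_h)\asymp2^ss^{-\beta}\quad(2^s-1\le h<2^{s+1}).
$$
This verifies~\eqref{slow} and the growth condition on $\Psi$.

Keep the first $2^{h+1}$ binary digits of the fractional part of $u_hx$, replace the others by new independent random digits, and call the result $\theta_h$. Different values of $h$ use disjoint sets of digits of $x$. So the $\theta_h$ are independent and uniformly distributed, and $\|\theta_h-u_hx\|\le1/u_h$. The probability that exactly one of $\|q_{h,k}x\|$ and $\|\theta_h-k\theta_{2^s}\|$ is less than $\delta$ is $O(K/u_{2^s})$, which is summable over $s,h,k$. Hence almost surely
$$
R(u_{2^{s+1}-1})-R(u_{2^s-1})=G_s+o(1),\qquad G_s=\sum_{h\in H_s}\Big(\#\{k\le K:\|\theta_h-k\theta_{2^s}\|<\delta\}-2K\delta\Big).
$$

The variables $G_s$ are independent. Conditionally on $\theta_{2^s}$, the summands of $G_s$ are independent and identically distributed, have mean zero, and are bounded by $K$. Suppose that $\|\theta_{2^s}\|<\delta/(2K)$, which happens with probability $1/(10s)$. Then the count in the $h$-th summand equals $K$ whenever $\|\theta_h\|<\delta/2$, so each summand has conditional variance $\gg K^2\delta$. By the Berry--Esseen theorem, for large $s$,
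$$
\p\left(G_s\ge(2^sK^2\delta)^{1/2}\right)\gg1/s.
$$
By the second Borel--Cantelli lemma, almost surely infinitely many of these events occur. Since $2^sK^2\delta\asymp\Psi(Q)(\log\Psi(Q))^\kappa$ for both $Q=u_{2^s-1}$ and $Q=u_{2^{s+1}-1}$, the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{th4}}

The idea is that $R(Q)$ can imitate the partial sums of a trigonometric polynomial whose terms are taken in any order we like. We will use the Menshov--Rademacher inequality: for orthogonal functions $g_1,\dots,g_n$,
\begin{equation}\label{mr}
\int\max_{t\le n}\Big|\sum_{i\le t}g_i\Big|^2\ll(\log2n)^2\sum_{i\le n}\int|g_i|^2.
\end{equation}
Karagulyan~\cite{kar}, using Demeter's example~\cite{dem} for the directional Hilbert transform, proved that~\eqref{mr} is sharp for the rearranged trigonometric system. The weak type lower bound in~\cite{kar} has order $\sqrt{\log n}$, which is too small for our purpose. In the next lemma we therefore replace the slope of a point in the plane by a quotient of two matrices over $\mathbb F_3$. Writing a formula as a determinant is an idea of Valiant~\cite{val}, and masking a matrix by a random invertible factor is borrowed from secure computation~\cite{fkn,ik}. All implied constants in this section are absolute.

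Given disjoint sets $V_1,\dots,V_n\subset\Z^d$ and $g\in\ell^2(\Z^d)$, we write
$$
\M g(\theta)=\max_{t\le n}\Big|\sum_{v\in V_1\cup\dots\cup V_t}g(v)e(v\cdot\theta)\Big|,\qquad\theta\in\T^d,
$$
where the sums are taken in $L^2$.

\begin{lemma}\label{lfour}
For every large integer $L$ there are a dimension $d\ll L\log L$, disjoint sets $V_1,\dots,V_{3^L}\subset\Z^d$, a set $\Omega\subset\T^d$ of measure $\rho\in[3^{-d},L^{-2}]$, and a function $f$ with $|f|=\one_\Omega$, such that
$$
\sum_{v\in\Z^d}|\hat f(v)|^{3/2}\le7^d\qquad\textrm{and}\qquad\int_\Omega\M\hat f\ge\frac{L\rho}{11}.
$$
\end{lemma}

\begin{proof}
\emph{Step 1: a determinant.} We identify $\mathbb F_3^\times$ with $\{\pm1\}\subset\R$. For $w\in\mathbb F_3^n$ let $\ell(w)$ be the last non-zero entry of $w$, with $\ell(0)=1$. Consider the matrix with rows and columns $0,\dots,m$ whose row $0$ is $(u_0,\dots,u_m)$, and whose row $j\ge1$ has $-1$ in column $j-1$, $t_j$ in column $j$, and zeros elsewhere. Its determinant satisfies $D_m=u_m+t_mD_{m-1}$. Choose
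$$
u_0=1,\qquad(u_{2i-1},t_{2i-1})=(0,1-w_i),\qquad(u_{2i},t_{2i})=(w_i,1+w_i).
$$
Then $D_{2i}=w_i+(1-w_i^2)D_{2i-2}$, so that $D_{2n}=\ell(w)$. Thus $\ell(w)$ is the determinant of a matrix of size $2n+1$ whose entries are affine functions of $w$.

Let $r=\lceil\log_3(4L)\rceil$ and $s=\lceil L/r\rceil$. Append zeros to $k\in\mathbb F_3^L$ and cut the result into pieces $k^{(1)},\dots,k^{(s+1)}$ of length $r$. Define
$$
\sigma(k)=\prod_{j=1}^s\ell\big(k^{(j)},k^{(j+1)}\big)\,\ell\big(k^{(j+1)}\big)\in\{\pm1\}.
$$
The $j$-th factor is $1$ if $k^{(j+1)}\ne0$, and it is $\ell(k^{(j)})$ otherwise. In particular $\sigma(0)=1$. Let $K_m$ be the set of the $2\cdot3^{m-1}$ vectors whose last non-zero entry is in position $m$. For $k\in K_m$ we have $\sigma(k)=k_m$, unless one of the pieces before the one containing $k_m$ vanishes. This exception occurs for a proportion at most $s3^{-r}\le1/4$ of $K_m$. Hence
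\begin{equation}\label{bias}
\sum_{k\in K_m}\sigma(k)k_m\ge3^{m-1},\qquad1\le m\le L.
\end{equation}
Let $\A$ be the algebra of block diagonal matrices over $\mathbb F_3$ with $s$ blocks of size $4r+1$ and $s$ blocks of size $2r+1$. By the above,
$$
\sigma(k)=\det M(k),\qquad M(k)=M_0+k_1M_1+\dots+k_LM_L,
$$
with $M_i\in\A$. Each $k_i$ occurs as an entry of $M(k)$, so $M_1,\dots,M_L$ are linearly independent.

\emph{Step 2: a Fourier transform.} For $(x,y)\in\A^2$ let
$$
F_k(x,y)=\det(y)\,\omega^{\tr(M(k)y^{-1}x)}
$$
if $y$ is invertible, and $F_k(x,y)=0$ otherwise. Put $F=F_0$. On $\A\times\A^\times$ we have $|F|=1$ and $F_k=F\omega^{k\cdot a}$, where $a_i=\tr(M_iy^{-1}x)$. The trace form on $\A$ is non-degenerate, so for each invertible $y$ the vector $a=a(x,y)$ is uniformly distributed on $\mathbb F_3^L$.

Let $\hat F_k(\xi,\eta)$ be the average of $F_k(x,y)\omega^{-\tr(\xi x+\eta y)}$ over $\A^2$. Averaging over $x$ forces $\xi=M(k)y^{-1}$. So $\hat F_k(\xi,\eta)$ vanishes unless $\xi$ is invertible, and in that case
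$$
\hat F_k(\xi,\eta)=|\A|^{-1}\sigma(k)\det(\xi)\,\omega^{-\tr(\eta\xi^{-1}M(k))}=\sigma(k)\,\omega^{k\cdot b}\hat F(\xi,\eta),\qquad b_i=-\tr(\eta\xi^{-1}M_i).
$$
For $t\in\mathbb F_3^L$ let $P_tF$ be the part of the Fourier expansion of $F$ on which $b(\xi,\eta)=t$. Since $\one_{b=t}=3^{-L}\sum_k\omega^{k\cdot(b-t)}$, we get
$$
P_tF=3^{-L}\sum_k\sigma(k)\omega^{-k\cdot t}F_k=F\cdot3^{-L}\sum_k\sigma(k)\omega^{k\cdot(a-t)}.
$$

Order $\mathbb F_3^L$ lexicographically, with $0<1<2$, and classify the pairs $t<a$ by the first position $m$ in which they differ. We find that the average of $\overline F\sum_{t<a}P_tF$ over $\A\times\A^\times$ equals
$$
\sum_k\sigma(k)\,3^{-2L}\sum_{\substack{a,t\in\mathbb F_3^L,\\ t<a}}\omega^{k\cdot(a-t)}=\sum_{m=1}^L3^{1-m}\sum_{k:\,k_{m+1}=\dots=k_L=0}\sigma(k)\,\frac{2\omega^{k_m}+\omega^{2k_m}}{9}.
$$
For $k_m\in\{0,\pm1\}$ the last fraction has imaginary part $k_m\sqrt3/18$. By~\eqref{bias}, the whole expression has imaginary part at least $L\sqrt3/18>L/11$. Therefore $\max_{t'}|\sum_{t\le t'}P_tF|$ has average at least $L/11$ over $\A\times\A^\times$.

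\emph{Step 3: passage to the torus.} Identify $\A^2$ linearly with $\mathbb F_3^d$, where $d\ll sr^2\ll L\log L$. Let $f(\theta)=F(\lfloor3\theta_1\rfloor,\dots,\lfloor3\theta_d\rfloor)$ and $\Omega=\{f\ne0\}$. Then $\rho=|\A^\times|/|\A|$, so $3^{-d}\le\rho\le(2/3)^s\le L^{-2}$ for large $L$. The function $\omega^{j\lfloor3\theta\rfloor}$ on $\T$ has its spectrum in $j+3\Z$, and its $v$-th Fourier coefficient has modulus at most $\min(1,1/|v|)$. So the characters of $\mathbb F_3^d$ correspond to functions whose spectra lie in distinct residue classes of $\Z^d$ modulo $3$. It follows that $|\hat f(v)|\le\prod_i\min(1,1/|v_i|)$, which gives the first inequality of the lemma. For the second one, let $V_t$ be the union of the classes on which $b=t$, and apply Step 2.
\end{proof}

Let $q_1<q_2<\dots$ be the positive integers at which the M\"obius function equals $1$. We have $q_c\ll c$, since for odd squarefree $n$ either $n$ or $2n$ is among them. For $c\in\N$ put
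$$
\Phi_c(x)=\sum_{l\le c}\#\left\{a\in\Z:\ \gcd(a,q_l)=1,\ |x-a/q_l|<1/4\right\}.
$$
For $n\ne0$ we have $\hat\Phi_c(n)=\frac{\sin(\pi n/2)}{\pi n}\sum_{l\le c}\mathfrak c_{q_l}(n)$. Here $\mathfrak c_{q_l}(1)=1$, and $\sum_{q\le q_c}|\mathfrak c_q(n)|\le\sum_{q\le q_c}\gcd(q,n)\le q_c\tau(|n|)$. Consequently
\begin{equation}\label{phi}
\frac12\le\int_\T\Phi_c=\frac12\sum_{l\le c}\varphi(q_l)\ll c^2,\qquad\hat\Phi_c(1)=\frac c\pi,\qquad\Var\Phi_c\ll c^2.
\end{equation}
By a \emph{model} we mean a random vector $(Y_1,\dots,Y_m)$ of the form $Y_i=\Phi_{c_i}(\theta_0+v_i\cdot\theta)$, where $c_i\in\N$, the vectors $v_i\in\Z^d$ are distinct, and $(\theta_0,\theta)$ is uniformly distributed on $\T\times\T^d$. The entries of a model are pairwise independent.

\begin{lemma}\label{lmodel}
There are constants $C_1,c_0>0$ with the following property. For every large integer $L$ and every $T\ge\exp(C_1L\log L)$ there are a number $\rho\in(0,L^{-2}]$ and a model such that $\sum_i(\ex Y_i+\Var Y_i)\ll T^2\rho$ and, for either sign,
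$$
\p\Big(\max_{j\le m}\ \pm\sum_{i\le j}(Y_i-\ex Y_i)\ge c_0TL\Big)\gg\rho.
$$
\end{lemma}

\begin{proof}
We use the objects of Lemma~\ref{lfour}. Among the positive and negative parts of $\operatorname{Re}\hat f$ and $\operatorname{Im}\hat f$ there is one, say $g$, with $\int_\Omega\M g\ge L\rho/44$. Let $c(v)=\lfloor Tg(v)\rfloor$. This function has finite support, and
$$
\sum_vc(v)^2\le T^2\rho,\qquad\sum_v(Tg(v)-c(v))^2\le\sum_v(Tg(v))^{3/2}\le T^{3/2}7^d.
$$
By~\eqref{mr} and the Cauchy--Schwarz inequality, $\int_\Omega\M(Tg-c)\ll\rho^{1/2}LT^{3/4}7^{d/2}$. Since $\rho\ge3^{-d}$ and $d\ll L\log L$, we get $\int_\Omega\M c\ge TL\rho/88$ if $C_1$ is large enough.

Let $v_1,\dots,v_m$ be the vectors in $\bigcup_tV_t$ with $c(v)\ge1$, where those in $V_1$ come first, then those in $V_2$, and so on. Put $c_i=c(v_i)$. For the resulting model the first assertion follows from~\eqref{phi}. Let $U_t$ be the sum of $Y_i-\ex Y_i$ over $v_i\in V_1\cup\dots\cup V_t$, and let $U^\pm=\max(0,\max_t\pm U_t)$. For fixed $\theta$ we have
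$$
\int_\T U_t\,d\theta_0=0,\qquad\int_\T U_t\,e(-\theta_0)\,d\theta_0=\frac1\pi\sum_{v\in V_1\cup\dots\cup V_t}c(v)e(v\cdot\theta).
$$
Hence $\int U^\pm d\theta_0\ge\frac12\max_t\int|U_t|\,d\theta_0\ge\M c(\theta)/(2\pi)$, and so $\ex(U^\pm\one_\Omega)\ge2c_0TL\rho$ with $c_0=1/(352\pi)$. On the other hand, \eqref{mr} gives $\ex(U^\pm)^2\ll L^2T^2\rho$. The second assertion now follows from
$$
\ex(U^\pm\one_\Omega)\le c_0TL\rho+\left(\ex(U^\pm)^2\cdot\p(U^\pm\ge c_0TL)\right)^{1/2}.\qedhere
$$
\end{proof}

Next we realize an arbitrary model by sets $\E_n$, with the correct order of the denominators. As in the counterexample in~\cite{ds}, we use that most fractions $a/n$ are far from reduced when $n$ has many prime factors. By prescribing these factors we can control the size of the reduced denominators.

\begin{lemma}\label{ltrans}
Let a model $(Y_1,\dots,Y_m)$, an integer $Q_0\ge1$, a number $\eta>0$ and a partition of $\T$ into finitely many intervals of positive length be given. Then there are integers $Q_0<Q_1<\dots<Q_m$ and values $\psi(n)\in[0,1/2]$, $Q_0<n\le Q_m$, such that the functions $N_i=\sum_{Q_{i-1}<n\le Q_i}\one_{\E_n}$ have the following properties.
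\begin{itemize}
\item[(i)] $\sum_i|\ex N_i-\ex Y_i|\le\eta$.
\item[(ii)] Conditionally on any interval of the partition, the law of $(N_1,\dots,N_m)$ is within $\eta$ of the law of $(Y_1,\dots,Y_m)$ in total variation.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D=(\max_iq_{c_i})!$. For positive integers $g$ and $u\ge g^{d+1}$ put
$$
w_i=D\,v_i\cdot(g,g^2,\dots,g^d),\qquad n_i=u+w_i.
$$
Let $x$ be uniformly distributed on a fixed interval. By Weyl's criterion, the law of the point $(ux,Dgx,\dots,Dg^dx)$ tends to the uniform law on $\T^{d+1}$ as $g\to\infty$, uniformly in $u$. The model takes finitely many values and is continuous almost everywhere. So we can fix $g$ such that the $w_i$ are distinct, and such that for all $u\ge g^{d+1}$ the vector $(\Phi_{c_i}(n_ix))_{i\le m}$ has property (ii) with $\eta/2$ in place of $\eta$.

We will take $u\equiv1\pmod D$, so that $\gcd(n_i,D)=1$. Let $l\le c_i$. A rational number, multiplied by $n_i$, has reduced denominator $q_l$ if and only if its own reduced denominator is $q_ln_i/j$ for some $j\mid n_i$. Therefore
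\begin{equation}\label{split}
\Phi_{c_i}(n_ix)=\sum_{j\mid n_i}\sum_{l\le c_i}\#\left\{a:\ \gcd\Big(a,\frac{q_ln_i}{j}\Big)=1,\ \Big|x-\frac{a}{q_ln_i/j}\Big|<\frac1{4n_i}\right\},
\end{equation}
and different pairs $(j,l)$ give different denominators. The terms with a given $j$ contribute the proportion $\varphi(n_i/j)/n_i$ of the mean value $\ex Y_i$ of~\eqref{split}. This proportion is the probability that $\gcd(b,n_i)=j$ for a random residue $b$ modulo $n_i$.

Let $\delta>0$ be small, and take $J_m>D+\max_{i,i'}|w_i-w_{i'}|$. For $i=m,m-1,\dots,1$ in turn, choose a finite set $\mathcal P_i$ of primes greater than $J_i$, and then a number $J_i'\ge\max\mathcal P_i$, such that
$$
\prod_{p\in\mathcal P_i}\Big(1-\frac1p\Big)\le\delta,\qquad\delta\log J_i'\ge m+\sum_{p\in\mathcal P_i}\frac{\log p}{p-1},
$$
and put $J_{i-1}=4DJ_i'$. The conditions $u\equiv1\pmod D$ and $p\mid n_i$, for all $i$ and all $p\in\mathcal P_i$, define a residue class for $u$. In this class, $n_i$ is divisible neither by a prime factor of $D$ nor by a prime from $\mathcal P_{i'}$ with $i'\ne i$. Every prime which does not divide the modulus divides $n_i$ for exactly one out of $p$ consecutive members of the class. So the average of
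$$
\sum_{i\le m}\ \sum_{p\mid n_i,\ p\notin\mathcal P_i}\frac{\log p}{p-1}
$$
over the members $u\in[U,2U]$ is at most $m\sum_p\frac{\log p}{p(p-1)}+o(1)<m$ as $U\to\infty$. Choose a member $u$ for which this double sum is at most $m$, and which is so large that $u\ge g^{d+1}$, $u>2J_1'Q_0$ and $u/2\le n_i\le2u$ for all $i$.

The mean of $\log\gcd(b,n_i)$ is at most $\sum_{p\mid n_i}\frac{\log p}{p-1}\le\delta\log J_i'$. So $\gcd(b,n_i)>J_i'$ has probability at most $\delta$. The same is true of $\gcd(b,n_i)\le J_i$, because in that case no prime from $\mathcal P_i$ divides $b$. Now define
$$
\psi(q_ln_i/j)=\frac{q_l}{4j}\le\frac14\qquad\textrm{for}\quad i\le m,\quad l\le c_i,\quad j\mid n_i,\quad J_i<j\le J_i',
$$
and $\psi=0$ elsewhere. The denominators which belong to $i$ are at least $u/(2J_i')>Q_0$, while those which belong to $i-1$ are less than $2Du/J_{i-1}=u/(2J_i')$. Let $Q_i$ be the largest denominator belonging to $i$. Then $N_i$ is precisely the part of~\eqref{split} with $J_i<j\le J_i'$. Thus $\Phi_{c_i}(n_ix)-N_i(x)$ is a non-negative integer whose mean is at most $2\delta\,\ex Y_i$. For sufficiently small $\delta$ this gives (i) and (ii).
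\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
For every large integer $\nu$, put $g_\nu=\nu\log\nu\log\log\nu$ and $T=2^\nu g_\nu^{1/2}$, and choose $L\asymp\nu/\log\nu$ such that Lemma~\ref{lmodel} applies. Let \emph{stage} $\nu$ consist of $\lceil1/(\rho g_\nu)\rceil$ copies of the model from that lemma. Since $\rho\le L^{-2}\le1/g_\nu$, the number of copies is at most $2/(\rho g_\nu)$. Take the copies from all stages to be independent, and write their entries one after another as a single sequence $Y_1,Y_2,\dots$. The sum of the entries in stage $\nu$ has mean and variance $O(4^\nu)$.

By Kolmogorov's inequality and the first Borel--Cantelli lemma, almost surely the sum $\sum_{i\le j}(Y_i-\ex Y_i)$ is $O(\nu2^\nu)$ at the beginning of every copy in stage $\nu$. On the other hand $\sum1/g_\nu=\infty$. So for either sign, almost surely the event in Lemma~\ref{lmodel} occurs for infinitely many copies. Hence, for infinitely many $\nu$, there is an index $j$ in stage $\nu$ with
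\begin{equation}\label{big}
\pm\sum_{i\le j}(Y_i-\ex Y_i)\ge c_0TL-O(\nu2^\nu)\gg2^\nu\nu^{3/2}\left(\frac{\log\log\nu}{\log\nu}\right)^{1/2}.
\end{equation}

We construct $\psi$ by applying Lemma~\ref{ltrans} to the copies in turn, and set $\psi=0$ in between. For the $k$-th copy we take $\eta=2^{-k}$, a number $Q_0$ beyond all denominators used so far, and a partition on whose intervals all previous functions $N_i$ are constant (up to endpoints). By (ii), successive maximal couplings put the sequences $(N_i)$ and $(Y_i)$ on one probability space, in such a way that they differ within the $k$-th copy with probability at most $2^{-k}$. Together with (i), this shows that almost surely
$$
R(Q_j)=\sum_{i\le j}(Y_i-\ex Y_i)+O(1),\qquad\Psi(Q_j)=\sum_{i\le j}\ex Y_i+O(1),
$$
where $Q_j$ now denotes the endpoint which belongs to $Y_j$. As $\ex Y_i\ge1/2$, condition~\eqref{div} holds. In stage $\nu$ we have $\Psi(Q_j)\ll4^\nu$, so the denominator in Theorem~\ref{th4} is $O(2^\nu\nu^{3/2}(\log\nu)^{-1/2})$. Comparison with~\eqref{big} proves the first assertion.

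Finally, the contribution of a copy to $\Psi$ is bounded independently of $Q_0$. If $Q_0$ is taken large enough each time, then no block $\Delta_h$ meets two copies, and $S_h$ stays below the prescribed sequence.
\end{proof}

\section{Proof of Theorem~\ref{th5}}

The denominators will come from a set of divisors, as in G\'al's extremal example for GCD sums~\cite{gal}. A multiplicative twist prevents the coprimality condition from lowering the variance, although this condition does lower the mean.

\begin{proof}[Proof of Theorem~\ref{th5}]
Let $z$ be the completely multiplicative function on the odd positive integers which takes the value $\omega^i$ at the $i$-th odd prime. Let $y$ be a large integer and $M=\prod_{2<p\le y}p\le4^y$. We write $\sum'$ for a sum over the positive integers all of whose prime factors divide $M$. The series
$$
\Lambda_y(t)=\overline{z(M)}\,{\sum_n}'z(n)\,\mathfrak c_M(n)\frac{\sin(2\pi nt/M)}{\pi n},\qquad t>0,
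$$
converges absolutely, both pointwise and in $L^2(t^{-2}dt)$. For $\operatorname{Re}s=1/2$, termwise integration and the formula $\mathfrak c_M(n)=\prod_{p\mid M}(p\one_{p\mid n}-1)$ give
$$
\int_0^\infty\Lambda_y(t)\frac{dt}{t^{s+1}}=\prod_{p\mid M}\frac{1-\overline{z(p)}p^{-s}}{1-z(p)p^{s-1}}\cdot\int_0^\infty\frac{\sin2\pi t}{\pi}\,\frac{dt}{t^{s+1}}.
$$
Every factor in the product has modulus $1$. The partial sums of $z(p)$ and of $z(p)^2$ are bounded, so taking logarithms and summing by parts shows that the product converges for each such $s$ as $y\to\infty$. By dominated convergence and Plancherel's theorem, $\Lambda_y$ tends to a non-zero limit in $L^2(t^{-2}dt)$. Hence there is a fixed $j\ge1$ such that for every large $y$ we can find $t\in[2^{-j},2^{j-1}]$ with $|\Lambda_y(t)|\gg1$.

Put $\delta=2^{-j}t\in[4^{-j},1/2]$, and let $f$ be the indicator function of the set $\E_M$ formed with the value $\delta$. Then $\hat f(n)=\mathfrak c_M(n)\sin(2\pi n\delta/M)/(\pi n)$ for $n\ne0$. Since $M$ is odd,
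\begin{equation}\label{twist}
\Big|{\sum_l}'z(l)\hat f(2^jl)\Big|=2^{-j}|\Lambda_y(t)|\gg1.
\end{equation}
Let $\mathcal D$ be the set of divisors of $M^{6y^2-1}$, and put $G(x)=\sum_{m\in\mathcal D}\overline{z(m)}f(mx)$. For $n\in\mathcal D$ we have
$$
\hat G(2^jn)=\overline{z(n)}\sum_{l\mid n}z(l)\hat f(2^jl).
$$
Suppose that $M^{3y}\mid n$; this holds for a proportion at least $(1-1/(2y))^y\ge1/2$ of $\mathcal D$. Then the terms of~\eqref{twist} which are missing from the last sum contribute at most
$$
M\sum_{p\mid M}p^{-3y}\,{\sum_l}'\frac1l\le yM^227^{-y}=o(1).
$$
By Parseval's identity we conclude that $\Var G\gg|\mathcal D|$.

The three values of $z$ divide $\mathcal D$ into three classes. These have equal size, because $z(3)=\omega$ and the exponent of $3$ runs through $6y^2$ consecutive values. By the triangle inequality, the function $\sum_{m\in\mathcal D'}f(mx)$ has variance $\gg|\mathcal D|$ for one of these classes $\mathcal D'$. Define $\psi(Mm)=\delta$ for $m\in\mathcal D'$, and $\psi=0$ elsewhere. As $M$ and $Mm$ have the same prime factors, $f(mx)$ is the indicator function of $\E_{Mm}$. So for $Q=M^{6y^2}$ we obtain, using Mertens's theorem,
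$$
\int_\T R(Q)^2\,d\lambda\gg|\mathcal D|,\qquad\Psi(Q)=\frac{2\delta\varphi(M)}{3M}|\mathcal D|\asymp\frac{|\mathcal D|}{\log y}.
$$
Since $|\mathcal D|=(6y^2)^{\pi(y)-1}$, we have $\log\log\Psi(Q)\sim\log y$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{a1} C. Aistleitner, \emph{A note on the Duffin--Schaeffer conjecture with slow divergence}, Bull. Lond. Math. Soc. 46 (2014); arXiv:1305.1685.

\bibitem{a2} C. Aistleitner, \emph{Decoupling theorems for the Duffin--Schaeffer problem}, arXiv:1907.04590.

\bibitem{abh} C. Aistleitner, B. Borda and M. Hauke, \emph{On the metric theory of approximations by reduced fractions: a quantitative Koukoulopoulos--Maynard theorem}, Compos. Math. 159 (2023).

\bibitem{bp} I. Berkes and W. Philipp, \emph{The size of trigonometric and Walsh series and uniform distribution mod 1}, J. London Math. Soc. (2) 50 (1994).

\bibitem{dem} C. Demeter, \emph{Singular integrals along $N$ directions in $\R^2$}, Proc. Amer. Math. Soc. 138 (2010).

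\bibitem{ds} R. J. Duffin and A. C. Schaeffer, \emph{Khintchine's problem in metric Diophantine approximation}, Duke Math. J. 8 (1941).

\bibitem{fkn} U. Feige, J. Kilian and M. Naor, \emph{A minimal model for secure computation}, Proc. 26th ACM Symposium on Theory of Computing, 1994.

\bibitem{fuchs} M. Fuchs, \emph{Invariance principles in metric Diophantine approximation}, Monatsh. Math. 139 (2003).

\bibitem{gal} I. S. G\'al, \emph{A theorem concerning Diophantine approximations}, Nieuw Arch. Wiskunde (2) 23 (1949).

\bibitem{hh} P. Hall and C. C. Heyde, \emph{Martingale limit theory and its application}, Academic Press, 1980.

\bibitem{hauke} M. Hauke, \emph{A century of metric Diophantine approximation and half a decade since Koukoulopoulos--Maynard}, arXiv:2505.08901.

\bibitem{hvw} M. Hauke-Treuer, S. Vazquez and A. Walker, \emph{Proving the Duffin--Schaeffer conjecture without GCD graphs}, arXiv:2404.15123.

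\bibitem{ik} Y. Ishai and E. Kushilevitz, \emph{Randomizing polynomials: a new representation with applications to round-efficient secure computation}, Proc. 41st IEEE Symposium on Foundations of Computer Science, 2000.

\bibitem{kar} G. A. Karagulyan, \emph{On Weyl multipliers of the rearranged trigonometric system}, arXiv:2004.01003.

\bibitem{km} D. Koukoulopoulos and J. Maynard, \emph{On the Duffin--Schaeffer conjecture}, Ann. of Math. (2) 192 (2020), 251--307.

\bibitem{kmy} D. Koukoulopoulos, J. Maynard and D. Yang, \emph{An almost sharp quantitative version of the Duffin--Schaeffer conjecture}, arXiv:2404.14628.

\bibitem{lev} W. J. LeVeque, \emph{On the frequency of small fractional parts in certain real sequences II}, Trans. Amer. Math. Soc. 94 (1960).

\bibitem{pv} A. D. Pollington and R. C. Vaughan, \emph{The $k$-dimensional Duffin and Schaeffer conjecture}, Mathematika 37 (1990).

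\bibitem{stout} W. F. Stout, \emph{A martingale analogue of Kolmogorov's law of the iterated logarithm}, Z. Wahrscheinlichkeitstheorie verw. Gebiete 15 (1970).

\bibitem{val} L. G. Valiant, \emph{Completeness classes in algebra}, Proc. 11th ACM Symposium on Theory of Computing, 1979.

\end{thebibliography}

\end{document}
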